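\documentclass[prd,preprint,12pt,tightenlines,nofootinbib,fleqn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hp}{\hat{\phi}}

\begin{document}

\title{Hidden observables along an arbitrary worldline}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
The algebra of observables of a pointlike detector coupled to a free conformal scalar field is classified for all smooth timelike worldlines in Minkowski and de Sitter spaces and in a conformal chart of anti-de Sitter space. The first part of the paper proves that two explicit integrals over the worldline decide the center and the type of this algebra. It is a type I factor for eternal inertial motion. It has a center generated by one Gaussian variable if the Lorentzian M\"obius energy is finite and nonzero, and it is the hyperfinite $\mathrm{III}_1$ factor if that energy is infinite. In the intermediate case it is of type I exactly when a logarithmically weighted energy is finite, and every type $\mathrm{III}_\lambda$ with $0<\lambda<1$ also occurs. The second part shows that, on a complete worldline, inequivalence to the detector's Fock representation and the presence of hidden observables are the same condition. Neither requires a horizon.
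\end{abstract}

\maketitle

\section{Introduction}

An observer confined to a wedge or a double cone probes only part of a conformal field. The vacuum is thermal on that part~\cite{Unruh,BW,HL}, and the corresponding algebra is a factor of type $\mathrm{III}_1$. Emelyanov~\cite{Emelyanov} applied such thermal descriptions to detectors whose motion changes, for instance from inertial to uniformly accelerated. He argued that either the detector's state changes non-unitarily or some observables become hidden from it. His argument proceeds by examples built from conformal Killing flows in Minkowski, de Sitter (dS) and anti-de Sitter (AdS) spaces. It does not say what is hidden for a general motion.

That question concerns the von Neumann algebra $\cA_\gamma$ generated by the field on the worldline $\gamma$. Fields can be restricted to any smooth timelike curve~\cite{Keyl,Witten}. If all derivatives of the field are included, the timelike tube theorem relates the worldline algebra to that of a spacetime region~\cite{Witten,SW}. An Unruh-DeWitt detector, however, couples to the field alone, and its algebra is much smaller. On a straight line it is the algebra of a $U(1)$ current~\cite{BDL}. For stationary motion it is that of a generalized free field in one dimension, whose type can be studied through the spectral density~\cite{LL,FLMO,GL}. To my knowledge, no classification is available without stationarity.

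In Section~\ref{sec:1}, I will give that classification, with no assumption on the asymptotics of $\gamma$ or on its acceleration. The criteria are two integrals $E$ and $N$, the first being the Lorentzian counterpart of the M\"obius energy of knots~\cite{OHara,FHW}. The proof combines the theory of second quantization algebras~\cite{Araki,FG} with a pointwise positivity that comes from the reverse triangle inequality.

In Section~\ref{sec:2}, I will apply the result to the alternative posed in~\cite{Emelyanov}. It will turn out that any horizon, and also any net change of velocity, makes $\cA_\gamma$ a $\mathrm{III}_1$ factor. Algebras with a center, and factors of type $\mathrm{III}_\lambda$, appear for motions that return to their initial velocity.

I use $\hbar=c=1$ and the signature $(+,-,-,-)$. The symbols $\lesssim$ and $\asymp$ denote one- and two-sided bounds up to constants.

\section{Linear CFT restricted to a worldline}
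\label{sec:1}

As in~\cite{Emelyanov}, take the metric $a^2\eta_{\mu\nu}$ with $a=(1+|\alpha|)/(1-\alpha x^2)>0$, where $\alpha=0,1,-1$ gives Minkowski, dS and AdS space. The field is $\hat\Phi=\hp/a$, with $\hp$ the massless Minkowski field in its vacuum $|\Omega\rangle$. This is the Bunch-Davies state in dS space and the state with transparent boundary conditions in AdS space~\cite{AIS}. The factor $a$ cancels between the field and the element of proper time. It is therefore enough to regard $\gamma$ as a curve in Minkowski space, to which all geometric quantities below refer.

Let $x(\tau)$ be a smooth timelike curve, parametrized by proper time on an open interval $I\subseteq\R$, with velocity $u=\dot x$. I call it complete if $I=\R$. With $\cD=C_c^\infty(I,\R)$, define
\begin{equation}
\hp(f)=2\pi\int_I f(\tau)\,\hp(x(\tau))\,d\tau\,,\qquad
\cA_\gamma=\{e^{i\hp(f)}:f\in\cD\}''\,.
\end{equation}
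Put $s=\tau-\tau'$ and $\Delta^2=(x(\tau)-x(\tau'))^2$. Then
\begin{equation}\label{eq:chord}
\Delta^2-s^2=\int_{\tau'}^{\tau}\!\!\int_{\tau'}^{\tau}\big(u(\rho)\cdot u(\rho')-1\big)\,d\rho\,d\rho'\;\ge\;0\,.
\end{equation}
The integrand vanishes to second order at $\rho=\rho'$, so the right-hand side is $s^4$ times a smooth function. Hence
\begin{equation}
K(\tau,\tau')=\frac{1}{s^2}-\frac{1}{\Delta^2}
\end{equation}
is smooth on $I\times I$ and obeys $0\le K\le s^{-2}$. Define
\begin{equation}\label{eq:E}
V(\tau)=\int_I K(\tau,\tau')\,d\tau'+\int_{\R\setminus I}\frac{d\tau'}{s^2}\,,\qquad
E=\int_I V\,d\tau\,.
\end{equation}
Thus $E=\infty$ for an incomplete curve, and $E=\iint K$ for a complete one. If $E<\infty$, define also
\begin{equation}\label{eq:N}
N=\iint K\,L\;d\tau\,d\tau'\,,\qquad
L=\log\frac{\sqrt{(1+\tau^2)(1+\tau'^2)}}{|\tau-\tau'|}\;\ge\;0\,.
\end{equation}
A change of the origin or unit of $\tau$ alters $L$ by a bounded function, so it does not affect the finiteness of $N$.

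\medskip
\noindent\textbf{Theorem.} \emph{Every smooth timelike worldline belongs to one of four classes.}
\begin{enumerate}
\item[(a)] \emph{$E=0$. This holds exactly for complete straight lines. Then $\cA_\gamma$ is a type I factor, and $|\Omega\rangle$ is pure on it.}
\item[(b)] \emph{$0<E<\infty$ and $N<\infty$. Then $\cA_\gamma\cong L^\infty(\R)\,\bar\otimes\,B(\ell^2)$.}
\item[(c)] \emph{$0<E<\infty$ and $N=\infty$. Then $\cA_\gamma\cong L^\infty(\R)\,\bar\otimes\,\cM$, with $\cM$ a hyperfinite factor of type III. Every type $\mathrm{III}_\lambda$, $0<\lambda<1$, occurs.}
\item[(d)] \emph{$E=\infty$. Then $\cA_\gamma$ is the hyperfinite factor of type $\mathrm{III}_1$.}
\end{enumerate}
\emph{In classes (b) and (c) the center is generated by $\hat Q=2\pi\int\hp(x(\tau))\,d\tau$, which is a centered Gaussian variable of variance $E$ in the vacuum.}
\medskip

The rest of this section proves the theorem, except for the existence of the types $\mathrm{III}_\lambda$, which is shown in App.~\ref{app:4}.

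\subsection{Two-point function as a Dirichlet form}

On the curve, $4\pi^2$ times the Wightman function equals $-(s-i0)^{-2}+K$; see, e.g.,~\cite{LS}. Therefore $\langle\Omega|\hp(f)\hp(g)|\Omega\rangle=\mu(f,g)+i\sigma(f,g)$, where
\begin{equation}\label{eq:mu}
\sigma(f,g)=\pi\int f\dot g\,d\tau\,,\qquad \mu(f,g)=\mu_0(f,g)+K(f,g)\,.
\end{equation}
Here $K(f,g)=\iint K f(\tau)g(\tau')$. Writing $\mu_0(f)=\mu_0(f,f)$, and similarly for other forms, one has
\begin{equation}
\mu_0(f)=\frac12\iint_{\R^2}\frac{(f(\tau)-f(\tau'))^2}{s^2}\,d\tau\,d\tau'=\frac12\int|\omega|\,|\tilde f(\omega)|^2d\omega\,,
\end{equation}
with $\tilde f(\omega)=\int fe^{i\omega\tau}d\tau$. The commutator is thus independent of the motion, and $\sigma(f,g)^2\le\mu_0(f)\mu_0(g)$.

By \eqref{eq:chord} and \eqref{eq:E}, $E=0$ exactly when $I=\R$ and $u$ is constant. Then $\mu=\mu_0$ is the covariance of the Fock vacuum of the $U(1)$ current, whose representation is irreducible. This is case (a).

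Assume $E>0$ from now on. Then $V$ is continuous and strictly positive on $I$. Indeed, if $I=\R$, then $u$ is non-constant on at least one side of any given $\tau$. Expanding the square gives
\begin{equation}\label{eq:dirichlet}
\mu(f)=\frac12\iint_{I^2}\frac{(f(\tau)-f(\tau'))^2}{\Delta^2}\,d\tau\,d\tau'+\int_I Vf^2\,d\tau\,.
\end{equation}
This is a Dirichlet form~\cite{FOT}; in particular, $\mu(|f|)\le\mu(f)$. The measurable functions for which \eqref{eq:dirichlet} is finite form a Hilbert space $\cF$, and convergence in $\cF$ implies local convergence in $L^2$. Since $K\ge0$, one has $K(|f|,|f|)\le\int Vf^2\le\mu(f)$. Hence $\mu=\mu_0+K$ holds on all of $\cF$, and
\begin{equation}\label{eq:compare}
\tfrac12\,\mu_0(f)\;\le\;\mu(f)\;\le\;\mu_0(f)+\int_I Vf^2\,d\tau\,.
\end{equation}

Let $H$ be the closure of $\cD$ in $\cF$. It is identified with the closed real span of the one-particle vectors $\hp(f)|\Omega\rangle$. For $I=\R$, App.~\ref{app:1} shows that $H=\cF$ and constructs $\chi_n\in\cD$ with
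\begin{equation}\label{eq:cutoff}
0\le\chi_n\le1\,,\qquad\chi_n\to1\ \text{pointwise}\,,\qquad\mu_0(\chi_n)\to0\,.
\end{equation}

\subsection{Center and type $\mathrm{III}_1$}

For a closed real subspace $H$ of the one-particle space, let $\cR(H)$ be the von Neumann algebra generated by its Weyl operators. Here $\cA_\gamma=\cR(H)$. Define the skew-adjoint contraction $D$ on $H$ by $\mu(f,Dg)=\sigma(f,g)$. I use the following known facts.\footnote{For F1 see~\cite{Araki}. For F2 and F3 see~\cite{FG}, as summarized in Theorem 2.2 of~\cite{CL}, and~\cite{Longo}. They are stated there for standard subspaces, where $D^2=-\tanh^2(\frac12\log\delta)$ with $\delta$ the one-particle modular operator. In general one splits off $H\cap iH=\ker(1+D^2)$, which contributes a type I tensor factor. F4 is the criterion of~\cite{AY} combined with the inequality of~\cite{PS}.}
\begin{enumerate}
\item[F1.] $\cR(H)\cong\cR(\ker D)\,\bar\otimes\,\cR(H\ominus\ker D)$. The first algebra is abelian and the second is a hyperfinite factor.
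\item[F2.] If $\ker D=0$, then $\cR(H)$ is of type I when $1+D^2$ is trace class, and of type III otherwise.
\item[F3.] If $\ker D=0$ and $D$ is not bounded below, then $\cR(H)$ is of type $\mathrm{III}_1$.
\item[F4.] Two quasifree states with the same $\sigma$ are quasi-equivalent if their covariances define equivalent norms and differ by a trace class operator.
\end{enumerate}

If $Df=0$, then $\int\dot gf\,d\tau=0$ for all $g\in\cD$, so $f$ is constant. By \eqref{eq:dirichlet}, $\mu(1)=E$. Consequently
\begin{equation}
\ker D=0\quad\text{if }E=\infty\,,\qquad\ker D=\R\cdot1\quad\text{if }0<E<\infty\,.
\end{equation}
In the second case $\chi_n\to1$ in $H$ by \eqref{eq:compare}. This defines $\hat Q=\hp(1)$, and F1 gives the statement about the center.

Now let $E=\infty$ and $I=\R$. By \eqref{eq:compare} and Fatou's lemma,
\begin{equation}
\mu(D\chi_n)=\sup_{g\in\cD}\frac{\sigma(g,\chi_n)^2}{\mu(g)}\le2\mu_0(\chi_n)\to0\,,\qquad
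\mu(\chi_n)\ge\int V\chi_n^2\,d\tau\to\infty\,.
\end{equation}
So $D$ is not bounded below.

If $I\ne\R$, a shift and a reflection of $\tau$ make $0$ the left endpoint of $I$, and then $V\ge1/\tau$. Take a nonzero $F\in C_c^\infty((-2,-1))$ and put $f_n(\tau)=F(n^{-1}\log\tau)$, which lies in $\cD$ for large $n$. Then $\mu(f_n)\ge n\|F\|_2^2$, whereas
\begin{equation}
\sigma(g,f_n)^2\le\pi^2\int\frac{g^2}{\tau}\,d\tau\int\tau\dot f_n^2\,d\tau\le\frac{\pi^2}{n}\,\|F'\|_2^2\;\mu(g)\,.
\end{equation}
Again $D$ is not bounded below. Case (d) follows from F3 and the uniqueness of the hyperfinite $\mathrm{III}_1$ factor~\cite{Haagerup}.

\subsection{Continuation from $\R$ to $\mathbf{S}^1$ and type I}
\label{sec:typeI}

Let $0<E<\infty$, and let $H_1=\{f\in H:\int Vf\,d\tau=0\}$ be the orthogonal complement of the constants. By F1 and F2, cases (b) and (c) reduce to the claim
\begin{equation}\label{eq:claim}
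1+D^2\ \text{is trace class on }H_1\quad\Longleftrightarrow\quad N<\infty\,.
\end{equation}

Put $\tau=\tan(\theta/2)$, so that $L=-\log|\sin\frac{\theta-\theta'}{2}|$. Let $X$ be the Hilbert space of real functions on the circle modulo constants, with scalar product $\langle\cdot,\cdot\rangle=\mu_0$. It has the orthonormal basis
\begin{equation}
e_n^+=\frac{\cos n\theta}{\pi\sqrt n}\,,\qquad e_n^-=\frac{\sin n\theta}{\pi\sqrt n}\,,\qquad n\ge1\,,
\end{equation}
and $\sigma(f,g)=\langle f,Jg\rangle$ with $Je_n^\mp=\pm e_n^\pm$. By \eqref{eq:compare}, all trigonometric polynomials belong to $H=\cF$. The Poincar\'e inequality for $\mu_0$ and the positivity of $V$ show that $H$ embeds continuously in $L^2(d\theta)$.

The natural map $\iota:H_1\to X$ is bounded and injective and has dense range. Set $B=\iota\iota^*$ and $\tilde B=JBJ^{-1}$. The operator $A=B^{-1}$ corresponds to the closed form
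\begin{equation}\label{eq:A}
A(f)=\min_{c\in\R}\mu(f+c)=\mu(f)-\frac1E\Big(\int Vf\,d\tau\Big)^2 .
\end{equation}
On $H_1$ one has $D=\iota^*J\iota$. The polar decomposition of $\iota$ therefore gives the unitary equivalences
\begin{equation}\label{eq:DB}
D\simeq B^{\frac12}JB^{\frac12}\,,\qquad 1+D^2\simeq1-B^{\frac12}\tilde BB^{\frac12}\,.
\end{equation}
Since $1+D^2\ge0$, it follows that $A\ge\tilde B$ as forms. Define
\begin{equation}
x_n=\sum_\pm\mu(e_n^\pm)-2\,,\qquad y_n=\sum_\pm A(e_n^\pm)-2\,,\qquad z_n=2-\sum_\pm\langle e_n^\pm,Be_n^\pm\rangle\,.
\end{equation}
Then $y_n+z_n=\sum_\pm(A-\tilde B)(e_n^\pm)\ge0$. For a unit vector $e$ one has $\langle e,Be\rangle\ge1/A(e)\ge2-A(e)$, so $z_n\le y_n$. Altogether,
\begin{equation}\label{eq:xyz}
0\le y_n+z_n\le2y_n\le2x_n\,.
\end{equation}

For $0<r<1$, Eq.~\eqref{eq:mu} gives
\begin{equation}
\sum_nr^nx_n=-\frac1{\pi^2}\iint K\log\big|1-re^{i(\theta-\theta')}\big|\,d\tau\,d\tau'\,.
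\end{equation}
Let $r\to1$. The bounds $\sqrt r\,|1-e^{i\theta}|\le|1-re^{i\theta}|\le2$ and Fatou's lemma yield
\begin{equation}\label{eq:sumx}
\sum_nx_n=\frac{N-E\log2}{\pi^2}\,,
\end{equation}
whether or not $N$ is finite.

\subparagraph*{Sufficiency}
If $N<\infty$, then by \eqref{eq:xyz} the nonnegative form $A-\tilde B$ has finite trace in the basis $e_n^\pm$. It is thus bounded on their span. Since $A$ is closed, $A$ is bounded and $A-\tilde B$ is trace class. So is $1+D^2\simeq B^{1/2}(A-\tilde B)B^{1/2}$.

\subparagraph*{Necessity}
Let $1+D^2$ be trace class on $H_1$. As $D$ is injective there, it is invertible by the Fredholm alternative. By \eqref{eq:DB}, $A$ is then bounded and $A-\tilde B$ is trace class, so
\begin{equation}\label{eq:finite}
\sum_n(y_n+z_n)<\infty\,.
\end{equation}
For a general quasifree state this does not bound $\sum_n y_n$, because the two terms cancel in a pure squeezed state. I now show that $K\ge0$ excludes this cancellation.

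Define $G:L^2(d\theta)\to H$ by $\mu(Gq,h)=\int qh\,d\theta$ for all $h\in H$. The function $Gq$ is the unique minimizer of $\frac12\mu(h)-\int qh\,d\theta$. If $q\ge0$, replacing $h$ by $|h|$ does not increase this functional. Hence
\begin{equation}\label{eq:pos}
q\ge0\quad\Longrightarrow\quad Gq\ge0\quad\Longrightarrow\quad K(q,Gq)\ge0
\end{equation}
for bounded $q$.

For $e=e_n^\pm$ one has $\mu_0(e,h)=\pi n\int eh\,d\theta$. Thus $g=\pi n\,Ge$ obeys $\mu(g,h)=\mu_0(e,h)$ for all $h\in H$. This means that $g\in H_1$ and $g=\iota^*e$. Therefore
\begin{equation}
\langle e,Be\rangle=\mu_0(e,g)=\mu(e,g)-K(e,g)=1-\pi n\,K(e,Ge)\,,
\end{equation}
and so
\begin{equation}
z_n=\frac1\pi\Big(K(\cos n\theta,G\cos n\theta)+K(\sin n\theta,G\sin n\theta)\Big)\,.
\end{equation}
For the constant mode, $K(1,G1)=\int V\,G1\,d\tau=\mu(1,G1)=2\pi$.

Now take the Poisson kernel
\begin{equation}
p_\psi(\theta)=\frac1{2\pi}\Big(1+2\sum_nr^{n/2}\cos n(\theta-\psi)\Big)\ge0\,.
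\end{equation}
Its series converges uniformly, and $|K(f,Gq)|\lesssim\|f\|_\infty\|q\|_\infty$. Integrating term by term and using \eqref{eq:pos}, one obtains
\begin{equation}\label{eq:key}
1+\sum_nr^nz_n=\int_0^{2\pi}K(p_\psi,Gp_\psi)\,d\psi\;\ge\;0\,.
\end{equation}
Hence $\sum_nr^ny_n\le1+\sum_n(y_n+z_n)$ for all $r<1$. By \eqref{eq:finite}, $\sum_ny_n<\infty$.

It remains to pass from $y_n$ to $x_n$. Let $f$ be a trigonometric polynomial with zero mean on the circle. The function $f-E^{-1}\int Vf\,d\tau$ has squared norm $A(f)\le\|A\|\mu_0(f)$ in $H$, and its mean is $-E^{-1}\int Vf\,d\tau$. The mean is continuous on $H$, so $|\int Vf\,d\tau|\lesssim\mu_0(f)^{1/2}$. Consequently
\begin{equation}
\sum_n(x_n-y_n)=\frac1E\sum_{n,\pm}\Big(\int Ve_n^\pm\,d\tau\Big)^2<\infty\,.
\end{equation}
Equation \eqref{eq:sumx} gives $N<\infty$, which proves \eqref{eq:claim}.

\section{Unitarity and hidden observables for general motion}
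\label{sec:2}

\subsection{Inequivalence of representations}

A detector on a complete worldline defines its own particles as the positive-frequency modes of $\tau$. Let $\pi_0$ be the resulting Fock representation, which has covariance $\mu_0$. For uniform acceleration its ground state is the Rindler vacuum restricted to the curve.

\emph{For every complete worldline that is not straight, $\pi_0$ is disjoint from the vacuum representation.} To prove this, note that $\pi_0(e^{i\hp(\chi_n)})\to1$ strongly by \eqref{eq:cutoff}. In the vacuum representation the same operators tend strongly to $e^{i\hat Q}$ if $E<\infty$. If $E=\infty$, they tend weakly to $0$, since their matrix elements between coherent vectors have the modulus $\exp(-\frac12\|\chi_n+h\|^2)$ with $h$ fixed. An intertwiner $T$ must therefore satisfy $T=e^{i\hat Q}T$ or $T=0$. Since $\hat Q$ has no eigenvectors, $T=0$ in both cases.

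The inequivalence does not arise at any finite time. For test functions supported in a bounded open interval whose closure lies in $I$, one has $\int f^2d\tau\lesssim\mu_0(f)$. The norms $\mu$ and $\mu_0$ are then equivalent by \eqref{eq:compare}. Up to terms of finite rank, their difference is an operator of the form \eqref{eq:holder} below, so it is trace class. By F4 the two representations are quasi-equivalent on that interval. They are even unitarily equivalent, because both algebras are type III factors on separable spaces. This is the worldline form of the local quasi-equivalence of Hadamard states~\cite{Verch}.

\subsection{Hidden degrees of freedom}

By the hidden algebra I mean the commutant of $\cA_\gamma$ on the closure of $\cA_\gamma|\Omega\rangle$. It is trivial exactly when $|\Omega\rangle$ is pure on $\cA_\gamma$. By the theorem this happens only in class (a): in classes (b) and (c) the central variable $\hat Q$ fluctuates, and a type III factor has no pure normal state.

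For complete worldlines, the two options of~\cite{Emelyanov} are therefore equivalent. \emph{The vacuum is inequivalent to the detector's Fock vacuum if and only if there are hidden observables, and both hold if and only if the motion is not inertial.} The field itself evolves unitarily throughout. The classes describe how much is hidden.

\subparagraph*{Inertial detector}
The complete line is in class (a), and every proper subinterval is in class (d). This recovers the known algebras of an inertial detector confined to a double cone or to the Milne universe.

\subparagraph*{Non-inertial detector}
Every worldline with a future or past horizon is in class (d); see App.~\ref{app:2}. This includes the detector of~\cite{Emelyanov} that is inertial at first and uniformly accelerated later, for any interpolation between the two stages. Its observables do not form a tensor factor $B(\mathcal H_1)\otimes\mathbf 1$ in any splitting of the Hilbert space, and they admit no reduced density matrix.

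A horizon is not necessary. Suppose $u(\tau)\to u_\pm$ as $\tau\to\pm\infty$, with $u_+\ne u_-$. On the square $[T,2T]\times[-2T,-T]$ one has
\begin{equation}
\Delta^2=s^2+2\tau|\tau'|(u_+\cdot u_--1)+o(T^2)\,.
\end{equation}
The integral of $K$ over the square tends to a positive constant, so $E=\infty$. Thus an arbitrarily small net change of velocity already gives type $\mathrm{III}_1$. The same holds whenever $u$ is periodic and non-constant, since $V$ is then periodic and positive.

If $I=\R$ and $\Gamma=\sup u(\rho)\cdot u(\rho')$ is finite, then $s^2\le\Delta^2\le\Gamma s^2$. Insert \eqref{eq:chord} into $K=(\Delta^2-s^2)/(s^2\Delta^2)$ and integrate over $\tau,\tau'$ first. This gives
\begin{equation}
E\;\le\;\frac13\iint\frac{u(\rho)\cdot u(\rho')-1}{(\rho-\rho')^2}\,d\rho\,d\rho'\;\le\;\Gamma E\,.
\end{equation}
Such a worldline is in class (d) exactly when its velocity has infinite $H^{1/2}$ seminorm. A similar description of finite M\"obius energy is known for Euclidean knots~\cite{Blatt}.

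Suppose next that the detector accelerates during a bounded interval and returns to its initial velocity. Then $K$ vanishes unless the segment between $\tau'$ and $\tau$ meets that interval, and $K=O(|s|^{-3})$ at large $|s|$. Such a motion is in class (b). Each value of $\hat Q$ labels a charged sector of the $U(1)$ current~\cite{BMT}. By \eqref{eq:sumx}, the oscillators $e_n^\pm$ carry $\frac14\sum_nx_n=(N-E\log2)/4\pi^2$ quanta on average.

The thresholds are seen in rectilinear motion with the rapidity
\begin{equation}\label{eq:family}
\zeta(\tau)=\frac{\tanh\tau}{[\log(e+\tau^2)]^{p}}\,,\qquad p>0\,,
\end{equation}
which comes to rest at both ends. According to App.~\ref{app:3}, it is in class (d) for $p\le\frac12$, in class (c) for $\frac12<p\le1$, and in class (b) for $p>1$.

\subparagraph*{De Sitter space}
Use the dS symmetry to put a point of the worldline at $x=0$ and $\tau=0$. The whole curve then lies in $0\le x^2<1$, and \eqref{eq:chord} gives $\tau^2\le x(\tau)^2<1$. The curve is thus incomplete in Minkowski proper time. Hence every worldline in dS space, whatever its acceleration, is in class (d).

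\subparagraph*{Anti-de Sitter space}
The chart is $x^2>-1$, and it contains every timelike curve through the origin. All four classes therefore occur, and so do all the types $\mathrm{III}_\lambda$. The geodesic $\mathbf x=0$, followed across the whole chart, is in class (a).

\subsection{Discussion}

The energy $E$ has a direct meaning. The one-particle norm of a source is the mean number of quanta it emits, so an adiabatically switched unit scalar charge on $\gamma$ radiates $E/4\pi^2$ quanta. Photon number was considered as an invariant of curves in~\cite{Stodolsky}. The theorem says that $\cA_\gamma$ has a center exactly when the scalar number is finite and nonzero.

The same quantity governs a gapless two-level detector coupled through $\kappa\,\sigma_z\hp(\chi)$, where $\chi$ is the switching function. Its coherence is multiplied by $\exp(-2\kappa^2\mu(\chi))$. By \eqref{eq:dirichlet} and \eqref{eq:cutoff}, the best possible limit of this factor as $\chi\to1$ is $\exp(-2\kappa^2E)$. Class (d) thus consists of the motions for which no switching prevents complete decoherence. That Killing horizons cause such decoherence was shown in~\cite{DSW}.

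The results concern a pointlike coupling to the undifferentiated field in the conformal vacuum. They do not cover reflecting AdS boundaries or black holes, where the two-point function has a different form. Within class (c), I have shown that each type $\mathrm{III}_\lambda$ with $0<\lambda<1$ is realized, but I have not found a geometric formula for the subtype of a given curve.

\appendix

\section{Cutoff functions}
\label{app:1}

Let $I=\R$. Choose $\chi\in\cD$ with $0\le\chi\le1$ and $\chi=1$ near $0$. The Fourier form of $\mu_0$ shows that the scalar product of $\chi(2^{-j}\tau)$ and $\chi(2^{-k}\tau)$ is $O(2^{-|j-k|})$. Hence $\chi_n(\tau)=n^{-1}\sum_{j=n+1}^{2n}\chi(2^{-j}\tau)$ has $\mu_0(\chi_n)=O(1/n)$ and satisfies \eqref{eq:cutoff}.

Let $f\in\cF$. Its truncations at the levels $\pm n$ converge to it in $\cF$ by dominated convergence, so one may assume $f$ bounded. The increment of $(1-\chi_n)f$ between $\tau$ and $\tau'$ is at most
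\begin{equation}
(1-\chi_n(\tau))\,|f(\tau)-f(\tau')|+\|f\|_\infty\,|\chi_n(\tau)-\chi_n(\tau')|\,.
\end{equation}
Since $\Delta^2\ge s^2$, Eq.~\eqref{eq:cutoff} and dominated convergence give $\chi_nf\to f$ in $\cF$. Finally, mollifications of $\chi_nf$ converge in $\mu_0$ and in $L^2$, with supports in a fixed compact set. By \eqref{eq:compare} they converge in $\cF$. Thus $H=\cF$.

\section{Finite energy excludes horizons}
\label{app:2}

Let $E<\infty$, so that $I=\R$. Put $P_k=x(2^{k+1})-x(2^k)$ and write $(P_k+P_{k+1})^2=(9+\epsilon_k)4^k$, where $\epsilon_k\ge0$. By \eqref{eq:chord}, $\Delta^2-s^2$ increases with the interval. On the rectangle $\tau\in[2^{k+2},2^{k+3}]$, $\tau'\in[2^{k-1},2^k]$, it follows that $K\ge s^{-2}\epsilon_k/(64+\epsilon_k)$. These rectangles do not overlap, and $\iint s^{-2}\ge1/32$ on each. Hence $\epsilon_k\to0$.

Let $\vartheta_k$ be the relative rapidity of $P_k$ and $P_{k+1}$. From $P_k^2\ge4^k$ one gets
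\begin{equation}
(P_k+P_{k+1})^2\ge\big(9+4(\cosh\vartheta_k-1)\big)4^k\,,
\end{equation}
so $\vartheta_k\to0$. The rapidity of $P_k$ in a fixed frame is therefore $o(k)$, and $P_k^0-|\mathbf P_k|\ge2^ke^{-o(k)}$. Summing over $k$ gives $x^0-|\mathbf x|\to\infty$ at $\tau=2^k$. Every event thus lies in the past of some point of $\gamma$. The time-reversed argument excludes a past horizon.

\section{Rectilinear motion}
\label{app:3}

Let $u=(\cosh\zeta,\sinh\zeta,0,0)$ with $|\zeta|\le1$, so that $u(\rho)\cdot u(\rho')-1\asymp(\zeta(\rho)-\zeta(\rho'))^2$ and $\Delta^2\asymp s^2$. For $j\ge1$ let $R_j$ be the set $2^j\le\max(|\tau|,|\tau'|)<2^{j+1}$. Put $E_j=\iint_{R_j}K$ and
\begin{equation}
\beta_j=2^{-j}\int_{|\rho|<2^{j+1}}\zeta^2\,d\rho+4^j\sup_{2^{j-1}<|\rho|<2^{j+1}}\dot\zeta^2\,.
\end{equation}
Then
\begin{equation}\label{eq:dyadic}
K\lesssim4^{-j}\beta_j\ \text{ on }R_j\,,\qquad
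4^{-j}\iint_{[-2^j,2^j]^2}(\zeta(\rho)-\zeta(\rho'))^2\,d\rho\,d\rho'\;\lesssim\;E_j\;\lesssim\;\beta_j\,.
\end{equation}
Indeed, for $|s|\ge2^{j-1}$, Eq.~\eqref{eq:chord} gives $K\lesssim|s|^{-3}\int_{|\rho|<2^{j+1}}\zeta^2$. For $|s|<2^{j-1}$, the segment between $\tau'$ and $\tau$ lies in $2^{j-1}<|\rho|<2^{j+1}$, and $K\lesssim\sup\dot\zeta^2$ over that range. The lower bound follows from \eqref{eq:chord} on the square $\tau,-\tau'\in[2^j,2^{j+1})$. On this square $L\ge(j-2)\log2$, while $\iint_{R_j}L\lesssim j4^j$.

For the motion \eqref{eq:family}, both sides of the estimate for $E_j$ are of order $j^{-2p}$. The contribution of $R_j$ to $N$ is then of order $j^{1-2p}$ for large $j$. Hence $E<\infty$ exactly for $p>\frac12$, and $N<\infty$ exactly for $p>1$.

\section{Worldlines of type $\mathrm{III}_\lambda$}
\label{app:4}

Let $\Pi:X\to L^2(d\theta)$ select the representative with zero mean. Its singular values are $(\pi n)^{-1/2}$, each occurring twice. For an integral operator with a bounded kernel $k(\theta,\theta')$, H\"older's inequality for Schatten norms gives
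\begin{equation}\label{eq:holder}
\|\Pi^*k\Pi\|_1\le\|\Pi\|_4^2\,\|k\|_2\lesssim\sup|k|\,.
\end{equation}

Define the angle $\theta_j$ by $\tau=2^j\tan(\theta_j/2)$. If $f$ has zero mean in $\theta$, its mean in $\theta_j$ is the Poisson integral at $\tau=2^ji$. This equals $\langle\xi_j,f\rangle$, where
\begin{equation}
\xi_j=\sum_n\frac{(-r_j)^n}{\pi\sqrt n}\,e_n^+\,,\qquad r_j=\frac{2^j-1}{2^j+1}\,.
\end{equation}
From $\langle\xi_i,\xi_j\rangle=-\pi^{-2}\log(1-r_ir_j)$ one finds, for $i,j\ge1$,
\begin{equation}\label{eq:gram}
\|\xi_j\|^2\asymp j\,,\qquad0\le\langle\xi_i,\xi_j\rangle\lesssim\min(i,j)\,,\qquad\|\xi_i-\xi_j\|^2\lesssim|i-j|\,.
\end{equation}

Let $K_j$ be $K$ restricted to $R_j$. By \eqref{eq:dyadic}, its density with respect to $d\theta_j\,d\theta_j'$ is $\lesssim\beta_j$. Split $f$ into its $\theta_j$-mean and the remainder. Since $\mu_0$ is dilation invariant, \eqref{eq:holder} applies to the remainder with a constant independent of $j$. The two cross terms have rank one and norm $\lesssim\beta_j\|\xi_j\|$. On functions with zero mean in $\theta$, therefore,
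\begin{equation}\label{eq:rankone}
K_j=E_j\,|\xi_j\rangle\langle\xi_j|+T_j\,,\qquad\|T_j\|_1\lesssim\beta_j\sqrt j\,.
\end{equation}

Fix $t>0$ and a nonzero $b\in C_c^\infty((\frac12,1))$ with $0\le b\le1$. For a large integer $j_*$, put
\begin{equation}
\zeta(\tau)=\sum_{k\ge1}\varepsilon_k\,b(2^{-j_k}\tau)\,,\qquad j_k=j_*2^{k^2}\,,\qquad0\le\varepsilon_k\le1\,.
\end{equation}
Call $j_k-1\le j<j_{k+1}-1$ the $k$-th block, and let $\mathcal E_k$ be the sum of $E_j$ over it. The kernel $K$ vanishes outside the sets $R_j$ of these blocks. The number $\mathcal E_k$ depends only on $\varepsilon_1,\dots,\varepsilon_k$, and does so continuously. In the $k$-th block, the definition of $\beta_j$ and \eqref{eq:dyadic} give
\begin{equation}
\beta_j\lesssim2^{j_k-j}\big(\varepsilon_k^2+2^{-j_k/2}\big)\,,\qquad
\varepsilon_k^2\lesssim\mathcal E_k\lesssim\varepsilon_k^2+2^{-j_k/2}\,,
\end{equation}
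with constants depending only on $b$.

For $j_*$ large enough, $\mathcal E_k\|\xi_{j_k}\|^2$ is thus below $t$ at $\varepsilon_k=0$ and above $t$ at $\varepsilon_k=1$. Choose the $\varepsilon_k$ successively so that it equals $t$. Then $\varepsilon_k^2\lesssim1/j_k$ and $\beta_j\lesssim2^{j_k-j}/j_k$. In particular, $0<E<\infty$.

Sum \eqref{eq:rankone} over the $k$-th block and replace each $\xi_j$ by $\xi_{j_k}$. By \eqref{eq:gram}, the total error has trace norm at most a constant times
\begin{equation}
\sum_{j\ge j_k-1}\frac{2^{j_k-j}}{j_k}\sqrt j\,\Big(1+\sqrt{|j-j_k|}\Big)\lesssim j_k^{-1/2}\,,
\end{equation}
which is summable in $k$. With $v_k=\xi_{j_k}/\|\xi_{j_k}\|$, the form $\mu$ on trigonometric polynomials with zero mean is therefore $1+t\sum_k|v_k\rangle\langle v_k|$ plus a trace class operator.

By \eqref{eq:gram}, $\sum_{k<l}|\langle v_k,v_l\rangle|\lesssim\sum_{k<l}\sqrt{j_k/j_l}<\infty$. The Gram matrix of the $v_k$ thus differs from $1$ by a trace class operator. Hence $\sum_k|v_k\rangle\langle v_k|$ differs by a trace class operator from the projection $P$ onto their closed span, and $P$ has infinite rank. The last term in \eqref{eq:A} has rank one and is bounded by $\mu$. Since $A$ is closed, it follows that
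\begin{equation}
A=1+tP+\text{(trace class)}\,.
\end{equation}

One has $A\ge\frac12$ by \eqref{eq:compare}. So F4 allows one to compute $\cM=\cR(H_1)$ from the covariance $1+tP$. The range of $P$ lies in the closed span of the $e_n^+$, so it is orthogonal to its image under $J$. The state is therefore the product of a Fock state and of infinitely many identical oscillators with the variances $1+t$ and $1$. After a symplectic rescaling, each oscillator is in the Gibbs state with the weights $(1-\lambda)\lambda^n$, where
\begin{equation}
\lambda=\frac{\sqrt{1+t}-1}{\sqrt{1+t}+1}\,.
\end{equation}
This infinite tensor product is the hyperfinite factor of type $\mathrm{III}_\lambda$~\cite{AW}. By \eqref{eq:claim} the worldline is in class (c). As $t$ runs over $(0,\infty)$, $\lambda$ runs over $(0,1)$, which completes the proof of the theorem.

\end{document}
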